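\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,a4wide}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\XX}{\mathbb X}
\newcommand{\B}{\mathcal B}
\newcommand{\prim}{\mathcal C}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\num}[1]{\underline{#1}}
\newcommand{\meas}{\mathrm{Meas}(\RR)}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\win}{\mathrm{win}}
\newcommand{\cstabm}{\mathbf{Cstab}_m}
\newcommand{\acones}{\mathbf{ACones}}
\newcommand{\pcoh}{\mathbf{Pcoh}}
\newcommand{\pcfs}{\mathrm{PCF}_{\mathtt{sample}}}
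\newcommand{\sample}{\mathtt{sample}}
\newcommand{\ifz}{\mathtt{ifz}}
\newcommand{\lett}{\mathtt{let}}

\begin{document}
\title{Stable Functions on All Cones are Power Series,\\ and the Cone Models are not Fully Abstract}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study two models of PCF with continuous probabilities: the category $\cstabm$ of measurable cones and stable functions, and the category $\acones$ of integrable cones and analytic functions. We show that a stable function between arbitrary complete cones is a power series, with measurable coefficients if the function is measurable. This extends Crubill\'e's theorem for discrete cones. We then settle the full abstraction problem for both models: neither is fully abstract, as soon as the language can test equality of reals. When the language has enough primitives, for instance all Borel functions, $\cstabm$ is fully abstract at a type exactly when its order is at most $1$, and $\acones$ exactly when its order is at most $2$.
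\end{abstract}

\section{Introduction}

Probabilistic programs describe statistical models, and these models commonly draw real numbers and pass functions as arguments. A denotational semantics lets us prove that two such programs are interchangeable by comparing two mathematical objects. The method is complete when the semantics is \emph{fully abstract}, that is, when programs that no context distinguishes have the same denotation.

For \emph{discrete} probabilities, the probabilistic coherence spaces of Danos and Ehrhard~\cite{DE} form a category $\pcoh_!$ that is fully abstract for probabilistic PCF~\cite{EPTfa}. The proof rests on the fact that its morphisms are power series. For \emph{continuous} probabilities, Ehrhard, Pagani and Tasson~\cite{EPT} built an adequate model $\cstabm$ from cones and stable functions. Crubill\'e~\cite{Cru18}, using work of McMillan~\cite{McM}, proved a Bernstein theorem for \emph{directed-complete lattice} cones, and deduced a full cartesian closed embedding of $\pcoh_!$ into $\cstabm$. She left two questions open. Is there a power series representation on the remaining cones, which include those of the continuous function types? And does full abstraction extend to the continuous language?

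Later work built power series into the definition of morphisms. Geoffroy~\cite{Geo} pointed out that $\cstabm$ contains linear maps that do not commute with integrals, such as the one taking a measure to its atomless part. Ehrhard and Geoffroy~\cite{EG} excluded them in the category $\acones$, whose morphisms are series with integral-preserving coefficients. Geoffroy, Tasson and Walch~\cite{GTW} showed that the associated exponential is free and extends that of $\pcoh$. Full abstraction for the continuous language is still listed as open in~\cite[Section~4]{Cru26}. The closest positive results concern other settings: quasi-Borel spaces are fully abstract for name generation up to first-order types~\cite{SSSW}, and applicative bisimilarity has been studied under continuity restrictions~\cite{BCDG}.

Here we answer both questions. The first answer is positive, with no hypothesis on the complete cones involved (Theorems~\ref{th:bernstein} and~\ref{th:meas}). The second is negative. Each of our counterexamples is a term that draws a secret real and converges only if its argument guesses something about that secret. No program can guess, but some element of the model can. One such term uses no primitive other than equality (Theorem~\ref{th:notfa}). Two others, of lower order, are matched by full abstraction results at all smaller orders.

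In short, stable functions are always power series, but this does not give full abstraction. For every set of primitives containing a certain finite set, full abstraction holds precisely at the types of order at most $1$ in $\cstabm$, and of order at most $2$ in $\acones$ (Theorem~\ref{th:main}).

\section{Continuous Probabilistic PCF and its Cone Models: an Overview}\label{sec:overview}

We use the call-by-name language $\pcfs$ of~\cite{EPT}. Its types are $A::=R\mid A\to A$. We set $\ord(R)=0$ and $\ord(B_1\to\dots\to B_k\to R)=1+\max_i\ord(B_i)$ for $k\geq1$. The \emph{pure types} are $R_0=R$ and $R_{n+1}=R_n\to R$. The terms are
\[
M::=x\mid\lambda x.M\mid MN\mid YM\mid\num r\mid\num f(M_1,\dots,M_n)\mid\ifz(L,M,N)\mid\lett(x,M,N)\mid\sample .
\]
Here $r\in\RR$, and $f$ ranges over a set $\prim$ of Borel functions $\RR^n\to\RR$, the \emph{primitives}. In~\cite{EPT} this set is countable; we need not assume so, since a term mentions finitely many primitives. The last five constructs have type $R$, as do their subterms and the variable bound by $\lett$. Primitives evaluate their arguments, $\lett$ evaluates $M$ once and substitutes the result in $N$, and $\sample$ draws uniformly from $[0,1]$. We write $\Omega=Y(\lambda x.x)$. For a closed $P:R$, we write $\Op(P)$ for the sub-probability distribution of its result.

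It is convenient to fix the random choices in advance, as in~\cite{BDGS}. The \emph{run} of $P$ with \emph{seed} $\omega\in[0,1]^\NN$ is the deterministic reduction in which the $i$-th $\sample$ returns $\omega_i$. Then $\Op(P)$ is the law of the result for a uniform seed. Suppose that $P$ contains a distinguished unary symbol $\num o$, the \emph{oracle}. When a run reduces $\num o(\num a)$ to $\num b$, we call $a$ a \emph{query} and $b$ its \emph{answer}. Terms that differ only in their numerals form a copy of some $\RR^k$, on which a reduction step is a Borel function of the numerals and of the sample or answer received. Hence:
\begin{quote}
(O)\quad Each query, and the final result, is a partial Borel function of the seed and of the earlier answers. These functions do not depend on the interpretation of $\num o$.
\end{quote}

We consider the \emph{stable} semantics $\sem\cdot_s$ in $\cstabm$ and the \emph{analytic} semantics $\sem\cdot_a$ in $\acones$; the categories are recalled in Section~\ref{sec:cones}. We omit the subscript in statements that hold for both. The type $R$ denotes the cone $\meas$ of finite Borel measures, and a closed term of type $A$ denotes a point of the unit ball of $\sem A$. The $\lambda$-calculus is interpreted by the cartesian closed structure. Leaving environments implicit, $\sem{\num r}=\delta_r$, $\sem\sample$ is Lebesgue measure on $[0,1]$, and
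\begin{align*}
\sem{\num f(\vec M)}&=f_*\bigl(\textstyle\bigotimes_i\sem{M_i}\bigr),&
\sem{\ifz(L,M,N)}&=\sem L(\{0\})\,\sem M+\sem L(\RR\setminus\{0\})\,\sem N,\\
\sem{YM}&=\sup_n\sem M^n(0),&
\sem{\lett(x,M,N)}&=\int\sem N^{x\mapsto\delta_r}\,\sem M(dr).
\end{align*}
The adequacy theorem of~\cite{EPT} states that $\sem P_s=\Op(P)$ for every closed $P:R$.

\begin{definition}
Closed terms $M,N:A$ are \emph{observationally equivalent}, written $M\simeq N$, if $\Op(ZM)=\Op(ZN)$ for every closed $Z:A\to R$. A model is \emph{fully abstract at $A$} if $M\simeq N\iff\sem M=\sem N$ for all closed $M,N:A$.
\end{definition}

The implication from right to left follows from adequacy, which we extend to $\acones$ in Lemma~\ref{lem:context}.

\section{Cones and Stable Functions}\label{sec:cones}

We first recall the definitions of~\cite{EPT}, and then prove the general Bernstein theorem. As in~\cite{McM,Cru18}, derivatives are infima of finite differences. Those papers take the infimum over all partitions of a vector, which is where lattices and directed completeness are needed. We use only repeated halving, and control the remainder with Newton's formula, in the spirit of the classical finite-difference treatment of real absolutely monotonic functions (see~\cite[Chapter~IV]{Wid}).

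\subsection{Cones}

A \emph{cone} $C$ is a cancellative $\RR_+$-semimodule with a norm that is positively homogeneous, subadditive, zero only at $0$, and monotone for the order $x\leq y\iff\exists z,\ y=x+z$. This $z$ is written $y-x$. The closed unit ball is $\B C$. The cone is \emph{complete} if every non-decreasing sequence in $\B C$ has a least upper bound, and this bound lies in $\B C$. All our cones are complete. \emph{Scott-continuous} always refers to non-decreasing sequences, and a series denotes the supremum of its partial sums.

Addition and scalar multiplication are Scott-continuous~\cite{EPT}. A non-increasing sequence has the infimum $x_0-\sup_j(x_0-x_j)$. Such infima therefore commute with sums and with Scott-continuous linear maps. Since $\inf_j2^{-j}w$ has norm $0$, we obtain
\begin{equation}\label{eq:arch}
(\forall\varepsilon>0,\ x\leq y+\varepsilon w)\ \Longrightarrow\ x\leq y .
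\end{equation}

\subsection{Pre-stable functions and their differences}

A function $f:\B C\to D$ is \emph{pre-stable} if, whenever $x+u_1+\dots+u_n\in\B C$, the element
\[
\Delta^nf(x\mid\vec u)=\sum_{I\subseteq\{1,\dots,n\}}(-1)^{n-|I|}f\Bigl(x+\sum_{i\in I}u_i\Bigr)
\]
of the group of formal differences of $D$ lies in $D$. It is \emph{stable} if it is also Scott-continuous and $\|f\|=\sup_{x\in\B C}\|f(x)\|$ is finite.

Writing $T_u$ for translation by $u$, we have $\Delta^nf(\cdot\mid\vec u)=\prod_i(T_{u_i}-1)f$. Expanding $T_v$, $T_uT_{u'}$ and $T_u^N$ gives the following identities, whenever the points involved lie in $\B C$:
\begin{align}
\Delta^nf(x+v\mid\vec u)&=\Delta^nf(x\mid\vec u)+\Delta^{n+1}f(x\mid v,\vec u),\label{eq:shift}\\
\Delta^nf(0\mid u+u',\vec v)&=\Delta^nf(0\mid u,\vec v)+\Delta^nf(0\mid u',\vec v)+\Delta^{n+1}f(0\mid u,u',\vec v),\label{eq:split}\\
f(Nu)&=\sum_{n=0}^N\binom Nn\Delta^nf(0\mid u,\dots,u).\label{eq:newton}
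\end{align}

\subsection{Bernstein's theorem on arbitrary complete cones}

Fix a pre-stable $f:\B C\to D$. For $\vec u\in C^n$ and $j$ large enough that $2^{-j}\sum_iu_i\in\B C$, put
\[
A_n^j(\vec u)=2^{jn}\Delta^nf(0\mid2^{-j}\vec u).
\]
Applying~\eqref{eq:split} with $u=u'$ in each argument shows that $A_n^j(\vec u)$ is non-increasing in $j$.

\begin{definition}\label{def:coef}
The \emph{$n$-th coefficient} of $f$ is the map $f_n:C^n\to D$ given by $f_n(\vec u)=\frac1{n!}\inf_jA_n^j(\vec u)$. In particular $f_0=f(0)$.
\end{definition}

\begin{lemma}\label{lem:linear}
Each $f_n$ is symmetric and $n$-linear. If $f$ is stable, then $f_n$ is Scott-continuous in each argument, and $\|f_n(\vec u)\|\leq\frac{n^n}{n!}\|f\|$ for $u_1,\dots,u_n\in\B C$.
\end{lemma}
\begin{proof}
Symmetry is clear. By~\eqref{eq:split},
\[
A_n^j(u+u',\vec v)=A_n^j(u,\vec v)+A_n^j(u',\vec v)+2^{-j}A_{n+1}^j(u,u',\vec v).
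\]
The last term decreases to $0$, so $f_n$ is additive in each argument. It is then monotone and commutes with rational scalars. By~\eqref{eq:arch} it commutes with real scalars.

By~\eqref{eq:shift}, differences are monotone in the base point, and $\Delta^{n+1}f(x\mid v,\vec u)\leq\Delta^nf(x+v\mid\vec u)$. For $u_i\in\B C$ and $n\geq1$ this gives
$n!\,f_n(\vec u/n)\leq\Delta^nf(0\mid\vec u/n)\leq f(\sum_iu_i/n)$,
which is the norm bound.

Finally let $u^m$ increase to $u$, and let $v$ be the sum of the other arguments $\vec v$. After scaling, $u+v\in\B C$. The same two facts give
\[
n!\,f_n(u-u^m,\vec v)\leq\Delta^nf(u^m\mid u-u^m,\vec v)\leq f(u+v)-f(u^m+v).
\]
The right-hand side has infimum $0$ when $f$ is Scott-continuous.
\end{proof}

\begin{lemma}\label{lem:remainder}
Let $x\in\B C$ and $S_K=\sum_{n\leq K}f_n(x,\dots,x)$. Then $S_K\leq f(x)$. If $\rho>1$ is a dyadic rational with $\rho x\in\B C$, then $f(x)\leq S_K+\rho^{-K}f(\rho x)$.
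\end{lemma}
\begin{proof}
Let $N=2^j\geq K$ and $u=x/N$. By~\eqref{eq:newton},
\[
f(x)=\sum_{n\leq N}\binom NnN^{-n}A_n^j(x,\dots,x)\geq\sum_{n\leq K}\binom NnN^{-n}\,n!\,f_n(x,\dots,x).
\]
Since $\binom NnN^{-n}n!\to1$, the first claim follows from~\eqref{eq:arch}.

For large $j$, the number $\rho N$ is an integer, and $\binom Nn\leq\rho^{-n}\binom{\rho N}n$ for $n\leq N$. So the terms with $n>K$ in the expansion of $f(Nu)$ add up to at most $\rho^{-K}f(\rho Nu)$, again by~\eqref{eq:newton}. Therefore
\[
f(x)\leq\sum_{n\leq K}\frac1{n!}A_n^j(x,\dots,x)+\rho^{-K}f(\rho x),
\]
and we take the infimum over $j$.
\end{proof}

\begin{theorem}\label{th:bernstein}
Let $C,D$ be complete cones and $f:\B C\to D$.
\begin{enumerate}
\item If $f$ is pre-stable, its coefficients are the unique symmetric multilinear maps such that $f(x)=\sum_nf_n(x,\dots,x)$ whenever $\|x\|<1$.
\item The function $f$ is stable if and only if it is bounded and is, on all of $\B C$, the sum of such a series whose coefficients are Scott-continuous in each argument.
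\end{enumerate}
\end{theorem}
\begin{proof}
The expansion in (1) follows from Lemma~\ref{lem:remainder} and~\eqref{eq:arch}. If $f$ is stable and $x\in\B C$, then
$f(x)=\sup_mf((1-2^{-m})x)\leq\sum_nf_n(x,\dots,x)\leq f(x)$.
With Lemma~\ref{lem:linear}, this proves one direction of (2).

Now suppose that $f(x)=\sum_ng_n(x,\dots,x)$ with $g_n$ symmetric and $n$-linear. Inclusion--exclusion gives
\[
\Delta^kf(u_0\mid u_1,\dots,u_k)=\sum_n\sum_\sigma g_n(u_{\sigma(1)},\dots,u_{\sigma(n)}),
\]
where $\sigma:\{1,\dots,n\}\to\{0,\dots,k\}$ ranges over the maps whose image contains $1,\dots,k$. So a sum of this kind on $\B C$ is pre-stable. It is Scott-continuous if the $g_n$ are, because suprema commute. This completes (2). For uniqueness, take $u_0=0$, $\|\sum_iu_i\|<1$ and $0<t\leq1$. The same formula gives
\[
k!\,t^kg_k(\vec u)\leq\Delta^kf(0\mid t\vec u)\leq k!\,t^kg_k(\vec u)+t^{k+1}f\bigl(\textstyle\sum_iu_i\bigr),
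\]
so $g_k=f_k$ by~\eqref{eq:arch} and homogeneity.
\end{proof}

In the cone of a probabilistic coherence space, every $x$ is the sum $\sum_ax_ae_a$ over the web. The theorem then reads $f(x)=\sum_n\sum_{\vec a}x_{a_1}\cdots x_{a_n}f_n(e_{a_1},\dots,e_{a_n})$, which is the fullness theorem of~\cite{Cru18}.

\subsection{Adding measurability and integrals}

A \emph{measurable cone}~\cite{EPT} carries, for each $k$, a set of \emph{tests} $l$, which send $r\in\RR^k$ to a Scott-continuous linear map $l(r):C\to\RR_+$. Each $r\mapsto l(r)(x)$ is Borel, and tests are closed under precomposition by Borel maps. A \emph{path} is a bounded $\gamma:\RR^p\to C$ such that $(r,s)\mapsto l(r)(\gamma(s))$ is Borel for every test $l$. Paths are closed under sums and scalings. The tests of $\meas$ are the maps $\mu\mapsto\mu(U)$, so its paths are the bounded kernels.

A function on $\B C$ is \emph{measurable} if it sends paths in $\B C$ to paths. A multilinear map $g$ is measurable if $s\mapsto g(\gamma_1(s),\dots,\gamma_n(s))$ is a path whenever the $\gamma_i$ are. The morphisms of $\cstabm$ are the measurable stable functions of norm at most $1$. Its function cone $C\Rightarrow D$ consists of all measurable stable functions. Sums and suprema in it are pointwise. A bounded $\beta:\RR^p\to(C\Rightarrow D)$ is a path exactly when $(s,t)\mapsto\beta(s)(\gamma(t))$ is a path for every path $\gamma$ in $\B C$.

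\begin{theorem}\label{th:meas}
Let $C,D$ be measurable cones. A stable $f:\B C\to D$ is measurable if and only if all its coefficients are. A bounded $\beta:\RR^p\to(C\Rightarrow D)$ is a path if and only if
\[
(s,t)\mapsto\beta(s)_n(\gamma_1(t),\dots,\gamma_n(t))
\]
is a path for all $n$ and all paths $\gamma_1,\dots,\gamma_n$ of $C$.
\end{theorem}
\begin{proof}
Tests commute with differences, series and infima of non-increasing sequences. Hence $l(r)(f(x))=\sum_nl(r)(f_n(x,\dots,x))$, and
\[
l(r)(f_n(\vec u))=\frac1{n!}\lim_j2^{jn}\sum_{I\subseteq\{1,\dots,n\}}(-1)^{n-|I|}\,l(r)\Bigl(f\Bigl(2^{-j}\sum_{i\in I}u_i\Bigr)\Bigr).
\]
Substitute paths for $x$ and the $u_i$, and, for the second statement, $\beta(s)$ for $f$. Pointwise limits of Borel functions are Borel, and the required bounds come from Lemma~\ref{lem:linear}.
\end{proof}

We now recall what we need from~\cite{EG}. An \emph{integrable cone} is a measurable cone whose tests separate points and determine the norm, and in which each path $\gamma$ has an integral $\int\gamma\,d\theta$ against each finite measure $\theta$. The integral is characterized by the fact that constant tests commute with it. In $\meas$ it is the usual integral of a kernel, and $\mu=\int\delta_v\,\mu(dv)$.

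A function is \emph{analytic} if it is a bounded sum $\sum_nf_n(x,\dots,x)$, where the $f_n$ are symmetric, multilinear, Scott-continuous and measurable, and preserve integrals in each argument. The analytic functions of norm at most $1$ form the cartesian closed category $\acones$, which has least fixpoint operators. Its function cones consist of the analytic functions, with the norm and paths described above, and with pointwise sums, suprema and integrals. The operations interpreting primitives, $\ifz$ and $\lett$ are sums of multilinear maps that preserve integrals by Tonelli's theorem, so $\sem\cdot_a$ is well defined. (The stable functions on integrable cones, also studied in~\cite{EG}, give back $\sem\cdot_s$.)

Theorems~\ref{th:bernstein} and~\ref{th:meas} identify the only difference between the two notions of morphism.

\begin{corollary}
A measurable stable function between integrable cones is analytic if and only if its coefficients preserve integrals in each argument.
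\end{corollary}

\section{The Cone Models are not Fully Abstract}

\subsection{Guessing games}

We begin with a context lemma, obtained by the usual logical relation for PCF.

\begin{lemma}\label{lem:context}
For every set of primitives:
\begin{enumerate}
\item $\sem P_a=\sem P_s=\Op(P)$ for every closed $P:R$.
\item Let $P,P':B_1\to\dots\to B_k\to R$ be closed, with $\Op(P\vec Q)\leq\Op(P'\vec Q)$ for all closed $Q_i:B_i$. Then $\Op(ZP)\leq\Op(ZP')$ for every closed $Z$ with result type $R$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix $\alpha,\beta\in\{s,a\}$. We relate points $d\in\B\sem A_\alpha$ to closed terms $P:A$. At type $R$, $d\lhd P$ means $d\leq\sem P_\beta$. At arrow types, it means that $e\lhd Q$ implies $d(e)\lhd PQ$. The relation depends on $P$ only through the measures $\sem{P\vec Q}_\beta$, and does so monotonically. For fixed $P$, it holds of $0$ and is closed under suprema of non-decreasing sequences, because these are pointwise.

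By induction on $M$, $\vec e\lhd\vec Q$ implies $\sem M_\alpha(\vec e)\lhd M[\vec Q/\vec x]$. The $\lambda$-calculus cases are standard. Primitives and $\ifz$ are monotone operations on measures. For $\lett$, use $\delta_r\lhd\num r$ and the monotonicity of the integral in both the integrand and the measure. For $Y$, if $d\lhd P$, then $d^n(0)\lhd YP$ for all $n$, since $YP$ and $P(YP)$ have the same denotation.

In particular $\sem P_\alpha\leq\sem P_\beta$ at type $R$. Exchanging $\alpha$ and $\beta$ and using adequacy gives (1). For (2), take $\alpha=\beta=s$. From $\sem P\lhd P$ we get $\sem P\lhd P'$. Since $\sem Z\lhd Z$, it follows that $\sem{ZP}\leq\sem{ZP'}$.
\end{proof}

\begin{definition}
A \emph{game} on a type $B$ consists of a closed term $G:R\to B$, a Borel set $W\subseteq\RR^2$, and a closed term $T$ with $\sem{T\,\num r\,\num w}=\delta_{1_W(r,w)}$ for all $r,w$. The \emph{winning probability} of $z\in\B\sem{B\to R}$ is
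\[
\win(z)=\int_0^1z(\sem{G\,\num r})\bigl(\{w\mid(r,w)\in W\}\bigr)\,dr .
\]
The game is \emph{secure} if $\win(\sem Z)=0$ for every closed $Z:B\to R$.
\end{definition}

By Lemma~\ref{lem:context}(1), security does not depend on the model.

\begin{lemma}\label{lem:game}
Suppose that a game on $B$ is secure, and that $\win(z)>0$ for some $z\in\B\sem{B\to R}$. Then the model is not fully abstract at $(B\to R)\to R$.
\end{lemma}
\begin{proof}
Consider
\[
M=\lambda z.\,\lett\bigl(r,\sample,\lett(w,z\,(G\,r),\ifz(T\,r\,w,\Omega,\num0))\bigr).
\]
We have $\sem M(z)=\win(z)\,\delta_0$, so $\sem M\neq0=\sem{\lambda z.\Omega}$. By security, $\Op(MZ)=0$ for every closed $Z$. Lemma~\ref{lem:context}(2), applied in both directions, gives $M\simeq\lambda z.\Omega$.
\end{proof}

\subsection{A counterexample that only uses equality}

Assume that $\prim$ contains the equality test. Our first game is on $B=R_2$, with
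\[
G=\lambda r.\lambda f.\,\lett(y,f\,r,\num0),\qquad W=\{(r,w)\mid w=r\}.
\]
The secret is passed to $f$, and the reply is discarded. The proof of security exploits the gap between the observational preorder and the denotational order, already known in the discrete case~\cite{EPTfa}.

\begin{lemma}\label{lem:sec4}
This game is secure.
\end{lemma}
\begin{proof}
For every closed $Q$ we have $\Op(G\,\num r\,Q)\leq\delta_0=\Op((\lambda f.\num0)\,Q)$. By Lemma~\ref{lem:context}(2), $\Op(Z(G\,\num r))\leq\nu$ for all $r$, where $\nu=\Op(Z(\lambda f.\num0))$. The measure $\nu$ has countably many atoms, so $\win(\sem Z)\leq\int_0^1\nu(\{r\})\,dr=0$.
\end{proof}

The models, however, can read off the value passed to $f$. The functional that does so resembles the control operator \texttt{catch} of~\cite{CF}.

\begin{lemma}\label{lem:catch}
In both models there is $z\in\B\sem{R_3}$ with $\win(z)=1$.
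\end{lemma}
\begin{proof}
For a Borel set $U$, let $e_U\in\B\sem{R_1}$ be the map $\mu\mapsto\mu(U)\delta_0$. Every $H\in\sem{R_2}$ is a stable function on the complete cone $\sem{R_1}$, so it has a first coefficient $H_1$. Put
\begin{equation}\label{eq:catch}
z(H)(U)=H_1(e_U)(\RR)=\lim_j2^j\bigl(H(2^{-j}e_U)(\RR)-H(0)(\RR)\bigr).
\end{equation}
If $U$ is the disjoint union of sets $U_i$, then $e_U=\sum_ie_{U_i}$ in $\sem{R_1}$. As $H_1$ is linear and Scott-continuous, $z(H)$ is a measure. Its mass is at most $H(e_\RR)(\RR)\leq\|H\|$.

The map $z$ is linear by~\eqref{eq:catch}. If $H^m$ increases to $H$, the mass of $z(H-H^m)$ is at most $(H-H^m)(e_\RR)(\RR)$, which tends to $0$. So $z$ is Scott-continuous. Formula~\eqref{eq:catch} shows that $z$ sends paths to kernels. The terms under the limit lie in $[0,\|H\|]$, so in the analytic model $z$ preserves integrals, by dominated convergence. Thus $z\in\B\sem{R_3}$.

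Finally, $H=\sem{G\,\num r}$ is the linear map $F\mapsto F(\delta_r)(\RR)\,\delta_0$. Hence $z(H)(U)=\delta_r(U)$, that is, $z(H)=\delta_r$.
\end{proof}

Lemmas~\ref{lem:game}, \ref{lem:sec4} and~\ref{lem:catch} give the following.

\begin{theorem}\label{th:notfa}
For every set of primitives containing the equality test, neither $\cstabm$ nor $\acones$ is fully abstract for $\pcfs$. Both fail at the type $R_4$.
\end{theorem}

\section{The Exact Range of Full Abstraction}

This section uses six primitives: a Borel bijection $p:\RR^2\to\RR$, two functions for each of the next two games, and a function $u$ defined in Section~\ref{sec:positive}. We call this set $\prim_0$, and assume that $\prim\supseteq\prim_0$.

\subsection{$\cstabm$ is not fully abstract at order 2}

Our second game is a version of Shamir's secret sharing~\cite{Sha} with infinite threshold. For $c\in[0,1]^\NN$, let
\[
h_c(a)=\sum_{k\geq0}c_ka^k,\qquad\Gamma_c=\{p(a,h_c(a))\mid0\leq a\leq\tfrac12\}.
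\]
Let $\mu_c$ be the law of $p(a,h_c(a))$ for $a$ uniform in $[0,\frac12]$. It is an atomless probability measure on $\Gamma_c$. If $c\neq c'$, then $\Gamma_c\cap\Gamma_{c'}$ is finite, since $h_c-h_{c'}$ is a non-zero analytic function on $(-1,1)$.

Fix a Borel map $r\mapsto c(r)$ that sends the uniform measure on $[0,1]$ to the product measure on $[0,1]^\NN$. Let $\mathrm{share}(r,a)=p(a/2,h_{c(r)}(a/2))$ for $a\in[0,1]$, and $0$ otherwise. The game is on $B=R$, with
\[
G=\lambda r.\,\num{\mathrm{share}}(r,\sample),\qquad W=\{(r,w)\mid w=c(r)_0\}.
\]
Its primitives are $\mathrm{share}$ and $1_W$. Note that $\sem{G\,\num r}=\mu_{c(r)}$.

\begin{lemma}\label{lem:sec2}
Every $z\in\B\sem{R_1}_a$ has $\win(z)=0$. In particular, the game is secure.
\end{lemma}
\begin{proof}
The coefficients of $z$ preserve integrals. So $z(\mu)=\sum_n\int K_n\,d\mu^{\otimes n}$, where $K_n(\vec v)=z_n(\delta_{v_1},\dots,\delta_{v_n})$ is a bounded kernel. By Tonelli's theorem, it suffices to fix distinct non-zero $a_1,\dots,a_n\in[0,\frac12]$ and to show that, for almost every $c$,
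\[
K_n\bigl(p(a_1,b_1),\dots,p(a_n,b_n)\bigr)(\{c_0\})=0,\qquad\text{where }b_i=h_c(a_i).
\]
For each $\vec b$, this fails for at most countably many $c_0$. So it fails on a Lebesgue-null set of pairs $(c_0,\vec b)\in\RR^{n+1}$. Given $(c_k)_{k>n}$, the map $(c_0,\dots,c_n)\mapsto(c_0,\vec b)$ is affine, with the invertible Vandermonde matrix of $0,a_1,\dots,a_n$. The law of $(c_0,\vec b)$ is therefore absolutely continuous.
\end{proof}

\begin{lemma}\label{lem:decode}
There is $z\in\B\sem{R_1}_s$ with $\win(z)=1$.
\end{lemma}
\begin{proof}
Let $\mu^\circ$ be the atomless part of $\mu$, and put
\[
z(\mu)=\sum_{c\in[0,1]^\NN}\mu^\circ(\Gamma_c)\,\delta_{c_0}.
\]
The $\Gamma_c$ meet pairwise in $\mu^\circ$-null sets. Hence $\sum_c\mu^\circ(\Gamma_c)\leq\mu(\RR)$, and only countably many terms are non-zero. The map $z$ is linear and of norm at most $1$. It is Scott-continuous because bounded non-decreasing sequences of measures converge in norm. Moreover $z(\mu_c)=\delta_{c_0}$.

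It remains to check measurability. Let $\gamma$ be a bounded kernel. The function $(s,v)\mapsto\gamma(s)(\{v\})$ is Borel, and so is the set $\{(c,v)\mid v\in\Gamma_c\}$. Therefore
\[
\varphi(s,c)=\gamma(s)^\circ(\Gamma_c)=\gamma(s)\bigl(\{v\in\Gamma_c\mid\gamma(s)(\{v\})=0\}\bigr)
\]
is Borel. For each $s$, the set $\{c\mid\varphi(s,c)>0\}$ is countable. By the Lusin--Novikov theorem~\cite[Theorem~18.10]{Kec}, $\{\varphi>0\}$ is a disjoint union of countably many graphs of partial Borel functions $s\mapsto c^i(s)$ with Borel domains. So
$z(\gamma(s))(U)=\sum_i\varphi(s,c^i(s))\,1_U(c^i(s)_0)$,
where undefined terms count as $0$, and this is Borel in $s$.
\end{proof}

\subsection{$\acones$ is not fully abstract at order 3}

By Lemma~\ref{lem:sec2}, preservation of integrals rules out the previous functional. It does not force a functional to call its argument \emph{sequentially}, and our third game exploits this.

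Let $\XX$ be the Cantor space of binary sequences $(x_k)_{k\geq1}$, with addition modulo $2$. Through fixed Borel isomorphisms, we read a real as an element of $\XX$ or of $\XX^2$, as appropriate. We write $0x$ and $1x$ for $x$ with a bit prepended. Split the positive integers into blocks $I_1,I_2,\dots$ with $|I_k|=2k+2$, and define $\langle x,x'\rangle\in\XX$ by
\[
\langle x,x'\rangle_k=\sum_{i\in I_k}x_ix'_i\bmod2 .
\]
Let $\tau$ assign a bit to each non-empty finite binary word, and let $\PP$ be the uniform measure on such assignments. Define a continuous map $g_\tau:\XX\to\XX$ and a set $W_\tau\subseteq\XX^2$ by
\[
g_\tau(a)_k=\tau(a_1\dots a_k),\qquad W_\tau=\{(x,x')\mid g_\tau(0x)+g_\tau(1x')=\langle x,x'\rangle\}.
\]
Fix a Borel map $r\mapsto\tau(r)$ that sends the uniform measure on $[0,1]$ to $\PP$, and let $\mathrm{hash}(r,a)=g_{\tau(r)}(a)$. The game is on $B=R_1$, with
\[
G=\lambda r.\lambda a.\,\num{\mathrm{hash}}(r,a),\qquad W=\{(r,w)\mid w\in W_{\tau(r)}\}.
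\]
Its primitives are $\mathrm{hash}$ and $1_W$.

\begin{lemma}\label{lem:sec3}
This game is secure.
\end{lemma}
\begin{proof}
Let $Z:R_2$ be closed. By adequacy, $\Op(Z(G\,\num r))=\Op(Z(\lambda a.\num o(a)))$, where the oracle is $g_{\tau(r)}$. By (O) and Fubini's theorem, it suffices to fix the seed and show that the run returns an element of $W_\tau$ only for a $\PP$-null set of $\tau$.

If the run returns $(x,x')$, extend it with the two queries $0x$ and $1x'$. Write $a^1,a^2,\dots$ for the queries and $b^1,b^2,\dots$ for their answers. Call $n$ a \emph{hit} if $a^n$ differs from all earlier queries and, for some $j<n$ and some $x,x'$,
\[
\{a^j,a^n\}=\{0x,1x'\}\quad\text{and}\quad b^j+b^n=\langle x,x'\rangle .
\]
If the result $(x,x')$ lies in $W_\tau$, then the later of the first occurrences of $0x$ and $1x'$ is a hit. So we fix $n$ and show that the Borel set $E=\{\tau\mid n\text{ is a hit}\}$ is null. By (O), the answers $b^1,\dots,b^{n-1}$ determine $a^n$, and a set $V$ of fewer than $n$ values to which $b^n$ must belong for a hit.

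Let $E_k$ be the set of $\tau\in E$ for which the prefix of length $k$ of $a^n$ is not a prefix of an earlier query. The sets $E_k$ increase to $E$. For $\tau\in E_k$, let $\sigma_k(\tau)$ be $\tau$ with its value at that prefix flipped. This leaves the first $n-1$ answers unchanged, hence also $a^n$ and $V$, and it flips exactly the $k$-th bit of $b^n$.

Since $a^n$ is unchanged, $\sigma_k$ is injective. It is a fixed coordinate flip on each of finitely many Borel pieces, so $\PP(\sigma_kE_k)=\PP(E_k)$. If $\tau'\in\sigma_kE_k$, then flipping the $k$-th bit of the $n$-th answer for $\tau'$ gives an element of the set $V$ for $\tau'$. For a given $\tau'$, this happens for fewer than $n$ values of $k$. Thus $\sum_k\PP(E_k)\leq n$, and $\PP(E)=\lim_k\PP(E_k)=0$.
\end{proof}

We now build a bilinear functional that solves the equation defining $W_\tau$. It is a Riesz product (see~\cite{Zyg}), and its convergence comes from the Hadamard matrix estimate known as Lindsey's lemma (see~\cite{CG}).

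For a bounded kernel $K$ from $\XX$ to $\XX$, let $\|K\|=\sup_xK(x)(\XX)$. Let $m_K(dx,dy)=dx\,K(x)(dy)$, where $dx$ is the uniform measure. On $\XX^4$, define
\[
\chi_k(x,y,x',y')=(-1)^{y_k+y'_k+\langle x,x'\rangle_k}.
\]

\begin{lemma}\label{lem:riesz}
To bounded kernels $K,K'$ one can associate a finite measure $\pi(K,K')$ on $\XX^4$ so that:
\begin{enumerate}
\item $\pi(K,K')$ has mass at most $\sqrt e\,\|K\|\|K'\|$, and at least $2-\sqrt e>0$ if $K,K'$ are probability kernels.
\item $\pi(K,K')$ is carried by $\{y+y'=\langle x,x'\rangle\}$, and by every closed set that carries $m_K\otimes m_{K'}$.
\item $\pi$ is bilinear. It sends bounded, jointly measurable families $(K_s)$, $(K'_s)$ to kernels. In each argument, it preserves pointwise integrals of such families and pointwise suprema of bounded non-decreasing sequences.
\end{enumerate}
\end{lemma}
\begin{proof}
For a finite set $S$ of positive integers, let $\chi_S=\prod_{k\in S}\chi_k$ and $\varepsilon_S=\prod_{k\in S}2^{-k-1}$. Then $\sum_S\varepsilon_S=\prod_{k\geq1}(1+2^{-k-1})\leq\sqrt e$. Write $m=m_K\otimes m_{K'}$. We claim that, for Borel sets $V_1,V_2\subseteq\XX^2$,
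\begin{equation}\label{eq:lindsey}
\Bigl|\int_{V_1\times V_2}\chi_S\,dm\Bigr|\leq\varepsilon_S\|K\|\|K'\| .
\end{equation}
Let $J=\bigcup_{k\in S}I_k$ and $N=2^{|J|}$. Integrate out $y$, $y'$ and the coordinates of $x,x'$ outside $J$. The integral becomes
\[
N^{-2}\sum_{\xi,\xi'\in\{0,1\}^J}(-1)^{\xi\cdot\xi'}\phi(\xi)\,\phi'(\xi'),\qquad|\phi|\leq\|K\|,\quad|\phi'|\leq\|K'\| .
\]
The matrix $((-1)^{\xi\cdot\xi'})$ has orthogonal rows of Euclidean length $\sqrt N$, so its operator norm is $\sqrt N$. The expression is thus at most $N^{-1/2}\|K\|\|K'\|$ in absolute value, and $N^{-1/2}=\varepsilon_S$. This proves~\eqref{eq:lindsey}.

Consider the non-negative measures $\pi_n=\prod_{k\leq n}(1+\chi_k)\cdot m$. A clopen set $V\subseteq\XX^4$ is a finite disjoint union of rectangles $V_1\times V_2$. So $\pi_n(V)$ converges to
\begin{equation}\label{eq:pi}
\pi(K,K')(V)=\sum_S\int_V\chi_S\,dm,
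\end{equation}
and the term of index $S$ is bounded by $c_V\,\varepsilon_S\|K\|\|K'\|$, with $c_V$ depending only on $V$. This limit is non-negative and finitely additive on clopen sets. By compactness, it extends uniquely to a finite Borel measure.

Item (1) follows from~\eqref{eq:lindsey} and~\eqref{eq:pi} with $V=\XX^4$; for probability kernels the term $S=\emptyset$ equals $1$. An open set is a countable union of clopen sets. So a closed set that carries $\pi_n$ for all large $n$ carries $\pi(K,K')$. This applies to each set $\{\chi_k=1\}$ and to each closed set carrying $m$, which gives (2).

For (3), each term of~\eqref{eq:pi} is bilinear and is Borel along measurable families. In each argument it preserves integrals, by Fubini's theorem, and suprema become limits, by dominated convergence. The summable bound transfers these properties to $\pi(K,K')(V)$ for clopen $V$. They extend to Borel sets: measurability by the $\pi$--$\lambda$ theorem, and the identities because finite measures that agree on clopen sets are equal.
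\end{proof}

\begin{lemma}\label{lem:solve}
There is $z\in\B\sem{R_2}_a$ with $\win(z)>0$.
\end{lemma}
\begin{proof}
For $F\in\sem{R_1}_a$ and $i\in\{0,1\}$, let $K_F^i(x)=F(\delta_{ix})$. This is a kernel with $\|K_F^i\|\leq\|F\|$. The map $F\mapsto K^i_F$ is linear, sends paths to jointly measurable families, and preserves suprema and integrals, which are pointwise.

Let $q(F,F')$ be the image of $\frac12\pi(K_F^0,K_{F'}^1)$ under $(x,y,x',y')\mapsto(x,x')$, and put $z(F)=q(F,F)$. By Lemma~\ref{lem:riesz}, the symmetrization of $q$ is bilinear, Scott-continuous and measurable, and preserves integrals in each argument. So $z$ is analytic, and $\|z\|\leq\sqrt e/2<1$.

Let $F=\sem{G\,\num r}$ and $\tau=\tau(r)$. Then $K_F^i(x)=\delta_{g_\tau(ix)}$, so $m_{K_F^0}\otimes m_{K_F^1}$ is carried by the closed set $\{y=g_\tau(0x),\ y'=g_\tau(1x')\}$. By Lemma~\ref{lem:riesz}, $z(F)$ is carried by $W_\tau$ and has mass at least $1-\sqrt e/2$. Hence $\win(z)\geq1-\sqrt e/2>0$.
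\end{proof}

\subsection{Full abstraction below these orders}\label{sec:positive}

We first show that one primitive can stand in for all Borel functions. Enumerate as $s_0,s_1,\dots$ the rational linear combinations of indicator functions of intervals with rational endpoints. Reading $c\in\RR$ as an element of $\NN^\NN$, let $u(c,x)=\lim_js_{c(j)}(x)$ if this limit exists in $\RR$, and $u(c,x)=0$ otherwise. For a finite measure $\theta$, the $s_i$ are dense for convergence in measure. So for each Borel $g:\RR\to\RR$ there is $c$ with $u(c,\cdot)=g$ $\theta$-almost everywhere.

\begin{lemma}\label{lem:allborel}
If $M\simeq N$, then $\Op(ZM)=\Op(ZN)$ also for terms $Z$ that use arbitrary Borel primitives.
\end{lemma}
\begin{proof}
Let $g_1,\dots,g_m$ be the primitives of $Z$. There is one Borel function $g$ such that $g_i(x_1,\dots,x_n)=g(p(i,p(x_1,\dots p(x_n,0)\dots)))$ for all $i$. So, without changing its denotation, we may assume that $Z$ uses only $p$ and an oracle interpreted by $g$.

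Let $\theta_j$ and $\theta'_j$ be the sub-probability laws of the $j$-th query in the runs of $ZM$ and $ZN$. Choose $c$ such that $u(c,\cdot)=g$ almost everywhere for $\sum_j2^{-j}(\theta_j+\theta'_j)$. For almost every seed, the two functions agree at every query of the two runs. By (O) and induction on the queries, these runs are unchanged when the oracle is interpreted by $u(c,\cdot)$. Replacing $\num o(\cdot)$ with $\num u(\num c,\cdot)$ therefore gives a term $Z'$ over $\prim$ with $\Op(ZM)=\Op(Z'M)=\Op(Z'N)=\Op(ZN)$.
\end{proof}

In the rest of this subsection, \emph{definable} means denoted by a closed term with arbitrary Borel primitives. Let $K$ be a sub-probability kernel from $\RR$ to $\RR$. By the randomization lemma~\cite[Lemma~3.22]{Kal}, $K(l)$ is the law of a Borel function of $l$ and of a uniform sample, with values in $\RR\cup\{\bot\}$. Using $\ifz$ to diverge on $\bot$, we obtain a term $O_K:R\to R$ with $\sem{O_K}(\delta_l)=K(l)$. In particular, every point of $\B\meas$ is definable.

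For $k\geq0$, write $R^k\to R$ for the type $R\to\dots\to R\to R$ with $k$ arguments. For $F\in\B\sem{R^k\to R}_a$ and $t\in[0,1]$, put
\[
F^t(\mu_1,\dots,\mu_k)=t\,F(t\mu_1,\dots,t\mu_k).
\]

\begin{lemma}\label{lem:definable}
If $t\leq1/(e(k+1))$, then $F^t$ is definable.
\end{lemma}
\begin{proof}
The case $k=0$ has just been seen, so let $k\geq1$. View $F$ as an analytic function on the product cone $\meas^k$, whose injections we denote by $\iota_1,\dots,\iota_k$. Encode the finite lists $l=((i_1,v_1),\dots,(i_n,v_n))$ of elements of $\{1,\dots,k\}\times\RR$ as reals, by a Borel isomorphism. Put
\[
K(l)=(t(k+1))^{n+1}\,F_n(\iota_{i_1}\delta_{v_1},\dots,\iota_{i_n}\delta_{v_n}).
\]
This is a kernel, and its mass is at most $1$ by Lemma~\ref{lem:linear}, since $n^n/n!\leq e^n$.

Consider the following recursive program with arguments $x_1,\dots,x_k$. It keeps a list $l$, initially empty, and draws $i$ uniformly from $\{0,\dots,k\}$. If $i=0$, it returns $O_K\,l$. Otherwise it evaluates $x_i$ to a value $v$ using $\lett$, appends $(i,v)$ to $l$, and repeats. Unfolding the least fixpoint, its denotation at $\vec\mu$ is
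\[
\sum_n\sum_{i_1,\dots,i_n}(k+1)^{-n-1}\int K\bigl((i_1,v_1),\dots,(i_n,v_n)\bigr)\,\mu_{i_1}(dv_1)\cdots\mu_{i_n}(dv_n).
\]
We have $\vec\mu=\sum_i\int\iota_i\delta_v\,\mu_i(dv)$, and $F_n$ preserves sums and integrals in each argument. So this equals $\sum_nt^{n+1}F_n(\vec\mu,\dots,\vec\mu)=F^t(\vec\mu)$.
\end{proof}

The last step is the uniqueness of power series coefficients, used as in the discrete case~\cite{EPTfa}.

\begin{proposition}\label{prop:fa}
$\cstabm$ is fully abstract at all types of order at most $1$, and $\acones$ at all types of order at most $2$.
\end{proposition}
\begin{proof}
Let $M\simeq N$. By Lemmas~\ref{lem:allborel} and~\ref{lem:context}(1), $\sem M$ and $\sem N$ agree on definable arguments. At order at most $1$, all arguments are definable, and we are done.

At order $2$, the type is $B_1\to\dots\to B_m\to R$ with $B_i=R^{k_i}\to R$. Fix points $F^{(i)}\in\B\sem{B_i}_a$ and a Borel set $U$. Define $\psi_M(t)=\sem M_a((F^{(1)})^t,\dots,(F^{(m)})^t)(U)$, and $\psi_N$ likewise.

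Write $y;P$ for $\lett(w,y,P)$ with $w$ fresh. In the environment $y\mapsto t\delta_0$, $f\mapsto F$, the term
$\lambda\vec x.\,y;f\,(y;x_1)\cdots(y;x_k)$
denotes $F^t$. Applying $M$ to such terms shows that $\psi_M(t)=\Psi(t\delta_0)(U)$ for an analytic function $\Psi:\B\meas\to\meas$. Hence $\psi_M(t)=\sum_nt^n\,\Psi_n(\delta_0,\dots,\delta_0)(U)$ on the whole of $[0,1]$, and $\psi_N$ has an expansion of the same kind.

By Lemma~\ref{lem:definable}, $\psi_M=\psi_N$ on some interval $[0,t_0]$ with $t_0>0$. The two series thus have the same coefficients, and $\psi_M(1)=\psi_N(1)$. Since the $F^{(i)}$ and $U$ were arbitrary, $\sem M_a=\sem N_a$.
\end{proof}

\subsection{The classification}

\begin{lemma}\label{lem:retract}
If a model is not fully abstract at $R_n$, it is not fully abstract at any type $A$ with $\ord(A)\geq n$.
\end{lemma}
\begin{proof}
By induction on $n$, we define closed terms $I_A:R_n\to A$ and $P_A:A\to R_n$ such that $\lambda x.P_A(I_Ax)$ denotes the identity. Let $A=B_1\to\dots\to B_k\to R$. For $n=0$, take $I_A=\lambda x.\lambda\vec y.x$ and $P_A=\lambda z.z\,\Omega\cdots\Omega$. For $n+1$, choose $i$ with $\ord(B_i)\geq n$, and take
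\[
I_A=\lambda f.\lambda\vec y.\,f(P_{B_i}y_i),\qquad P_A=\lambda z.\lambda x.\,z\,\Omega\cdots(I_{B_i}x)\cdots\Omega ,
\]
with $I_{B_i}x$ in position $i$. If $M\simeq N$ and $\sem M\neq\sem N$, then $I_AM\simeq I_AN$ and $\sem{I_AM}\neq\sem{I_AN}$.
\end{proof}

\begin{theorem}\label{th:main}
Let $\prim$ be any set of Borel functions containing the finite set $\prim_0$, and let $A$ be a type.
\begin{enumerate}
\item $\cstabm$ is fully abstract at $A$ if and only if $\ord(A)\leq1$.
\item $\acones$ is fully abstract at $A$ if and only if $\ord(A)\leq2$.
\end{enumerate}
\end{theorem}
\begin{proof}
Proposition~\ref{prop:fa} gives the positive statements. By Lemma~\ref{lem:game}, the stable model fails at $R_2$ (Lemmas~\ref{lem:sec2} and~\ref{lem:decode}), and the analytic model fails at $R_3$ (Lemmas~\ref{lem:sec3} and~\ref{lem:solve}). Lemma~\ref{lem:retract} extends these failures to all the remaining types.
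\end{proof}

\begin{remark}
Some hypothesis on $\prim$ is necessary. Take $\prim=\{+,-,\times,=,<\}$ and the game on $R$ with $G=\lambda r.r$ and $W=\{(r,w)\mid w^2=r\}$. For a fixed seed, every numeral in the run of $Z(G\,\num r)$ is the value at $r$ of a polynomial. Its coefficients lie in the countable ring generated by $1$, the seed and the numerals of $Z$. The result is therefore a square root of $r$ for only countably many $r$, and the game is secure. But the push-forward along $r\mapsto\sqrt{|r|}$ is analytic and wins. With these primitives, $\acones$ already fails at $R_2$.
\end{remark}

\section{Conclusion}

The representation of stable functions by power series holds on every complete cone, and it is compatible with measurability. The full abstraction theorem that it supports in the discrete case does not carry over to the reals. Our three games exhibit three obstacles: coefficients that ignore integrals, calls that cannot be ordered sequentially, and access to the value passed to a discarded call. Integrable cones remove only the first, and gain exactly one order of types by doing so.

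We have not constructed a fully abstract model of $\pcfs$, and our results do not address quasi-Borel spaces or their convex variant~\cite{Geo}. Any such model must identify the three guessing terms with $\lambda z.\Omega$. Whether a natural condition on the coefficients of a series can achieve full abstraction at all types remains open.

\end{document}
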